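\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\br}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\md}{Mod}
\newcommand{\CNED}{\mathit{CNED}}

\begin{document}

\title[Eccentric distortion and exceptional sets]{Eccentric distortion and exceptional sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ntalampekos's theorem that quasiconformality can be tested on uncentered open sets of bounded eccentricity, even when a $\CNED$ set and a null set are excepted. The underlying covering lemma follows from a single Vitali selection, in which sets are ranked by the product of their diameter and the diameter of their image. We then bound the classical metric distortion directly, by estimating the modulus of one ring. This avoids upper gradients and weak compactness.
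\end{abstract}

\maketitle

\section{Introduction}

\subsection{Metric and eccentric distortion}
In this paper $n\geq 2$, the set $\Omega\subset\R^n$ is open, and $f\colon\Omega\to\R^n$ is an orientation-preserving topological embedding. By invariance of domain, $f$ maps open sets to open sets. One calls $f$ \emph{$K$-quasiconformal} if it belongs to $W^{1,n}_{\mathrm{loc}}(\Omega)$ and satisfies $\|Df\|^n\leq KJ_f$ almost everywhere. Its \emph{metric distortion} at $x\in\Omega$ is
\[
H_f(x)=\limsup_{r\to0}\frac{\max_{|z-x|=r}|f(z)-f(x)|}{\min_{|z-x|=r}|f(z)-f(x)|}.
\]
Gehring \cite{Geh62} showed that a uniform bound for $H_f$ implies quasiconformality, and Heinonen--Koskela \cite{HK95} showed that the upper limit may be replaced by a lower limit. Ntalampekos \cite{Nta24a} went further and replaced the balls centered at $x$ by any roughly round open sets that contain $x$.

\begin{definition}[\cite{Nta24a}]
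The \emph{eccentricity} $E(V)$ of a bounded open set $V\subset\R^n$ is the infimum of the numbers $M\geq1$ such that $B\subset V\subset MB$ for some open ball $B$. The \emph{eccentric distortion} $E_f(x)$ is the infimum of the numbers $M\geq1$ such that $x$ lies in open sets $V\subset\Omega$ of arbitrarily small diameter with $E(V)\leq M$ and $E(f(V))\leq M$.
\end{definition}

Here $MB$ is the ball concentric with $B$ whose radius is $M$ times that of $B$.

\subsection{Exceptional sets}
In Gehring's theorem one may ignore a set of $\sigma$-finite Hausdorff $(n-1)$-measure, and on a further null set it is enough that the distortion be finite. Kallunki--Koskela \cite{KK00} obtained exceptional sets of the first kind for the lower limit. A larger class of exceptional sets was introduced in \cite{Nta24a} and studied in \cite{Nta24b}.

Write $\Gamma(F_1,F_2)$ for the family of curves in $\R^n$ that join $F_1$ to $F_2$, and $\mathcal F_\sigma(A)$ for the family of curves whose trace contains at most countably many points of $A$. An arbitrary set $A\subset\R^n$ is \emph{countably negligible for extremal distances}, written $A\in\CNED$, if
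\[
\md_n\bigl(\Gamma(F_1,F_2)\cap\mathcal F_\sigma(A)\bigr)=\md_n\Gamma(F_1,F_2)
\]
whenever $F_1,F_2\subset\R^n$ are disjoint non-empty continua. The modulus $\md_n$ is recalled in Section \ref{section:prelim}. Our purpose is to give a short proof of the main theorem of \cite{Nta24a}. We denote by $m_k$ the outer Lebesgue measure in $\R^k$.

\begin{theorem}[{\cite[Theorem 1.3]{Nta24a}}]\label{theorem:main}
Let $f\colon\Omega\to\R^n$ be as above, let $H\geq1$, and let $A,G\subset\Omega$. Assume that
\begin{enumerate}[\upshape(i)]
\item $A\in\CNED$,
\item $m_n(G)=0$ or $m_n(f(G))=0$, and
\item $E_f\leq H$ on $\Omega\setminus(A\cup G)$ and $E_f<\infty$ on $G$.
\end{enumerate}
Then $f$ is $K$-quasiconformal, where $K$ depends only on $n$ and $H$.
\end{theorem}

The theorem is a basic tool in the study of rigidity of circle domains; see \cite{Raj25} and the survey \cite{NY26}. It also implies that closed $\CNED$ sets are quasiconformally removable. For recent progress on the relation between $\CNED$ sets and removability see \cite{Nta26}.

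\subsection{The proof and its relation to earlier work}
The only earlier proof of Theorem \ref{theorem:main} that we know is the original one. It has two parts, and we shorten both.

The first part is the \emph{egg-yolk covering lemma} \cite[Lemma 2.4]{Nta24a}, which yields balls that are disjoint in the domain and in the image at once. It is proved there by a reduction using maximal chains of sets, followed by an inductive merging procedure that is run once for $f$ and once for $f^{-1}$. Our main observation is that the ordinary Vitali selection already suffices, provided that the size of a set $V$ is measured by
\[
\diam V\cdot\diam f(V).
\]
This is carried out in Section \ref{section:covering}. The notion of an egg-yolk pair, the formulation of the covering lemma, and the idea of Lemma \ref{lemma:yolk} are due to Ntalampekos. For centered balls, a covering lemma that also gives disjointness in the image appears in \cite{BKR07}.

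The second part of the original proof builds an upper gradient for $f$ by means of the Banach--Alaoglu theorem and the lemmas of Mazur and Fuglede. It then deduces absolute continuity along curves and concludes with the ring definition of quasiconformality. We bound $H_f$ directly instead. Following the scheme of Heinonen--Koskela \cite{HK95,HK98}, we transfer the logarithmic metric of an annulus to the domain by a covering and compare the result with Loewner's lower bound for modulus. Only the \emph{measure} of the set of values of $\log|f|$ on a curve is estimated, so countably many points of $A$ on the curve have no effect. The set $G$ is handled by an elementary convexity argument, which takes the place of Mazur's lemma. We do not reprove the upper gradient theorem \cite[Theorem 3.1]{Nta24a}, which has other uses \cite{NR25}.

No result of \cite{Nta24a} is used. We rely on three classical facts: the Hardy--Littlewood maximal theorem, Loewner's estimate, and Gehring's theorem on $H_f$ without exceptional sets.

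\section{The covering lemma}\label{section:covering}

All balls are open unless a closure is indicated. We write $C(\cdot)$ and $c(\cdot)$ for positive constants that depend only on the listed parameters and may change from one occurrence to the next. The norm of $L^p(\R^n)$ is denoted by $\|\cdot\|_p$.

\subsection{A known inequality}
We need a special case of an inequality of Bojarski \cite{Boj88}, and we include its standard proof.

\begin{lemma}\label{lemma:bojarski}
Let $\{B_j\}_{j\in J}$ be a countable family of pairwise disjoint balls in $\R^n$ with radii $r_j$. If $a_j\geq0$ and $\tau\geq1$, then
\[
\int\Bigl(\sum_{j\in J}\frac{a_j}{r_j}\chi_{\tau B_j}\Bigr)^n\leq C(n,\tau)\sum_{j\in J}a_j^n.
\]
\end{lemma}

\begin{proof}
Let $g=\sum_j a_jr_j^{-1}\chi_{B_j}$, so that $\|g\|_n^n=c(n)\sum_ja_j^n$. For $\varphi\geq0$ the uncentered maximal function $\mathcal M\varphi$ satisfies $\int_{\tau B_j}\varphi\leq\tau^n\int_{B_j}\mathcal M\varphi$. By H\"older's inequality and the maximal theorem,
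\[
\int\varphi\sum_{j\in J}\frac{a_j}{r_j}\chi_{\tau B_j}\leq\tau^n\int g\,\mathcal M\varphi\leq C(n)\tau^n\|g\|_n\|\varphi\|_{n/(n-1)}.
\]
The claim follows by duality.
\end{proof}

\subsection{Egg-yolk pairs}
Let $M\geq2$. As in \cite{Nta24a}, an open set $V$ and a ball $B$ form an \emph{$M$-egg-yolk pair} $(V,B)$ if $2B\subset V\subset MB$. The only property of these pairs that we need is a version of (EY5) in \cite{Nta24a}.

\begin{lemma}\label{lemma:yolk}
Let $(V_1,B_1)$ and $(V_2,B_2)$ be $M$-egg-yolk pairs with $B_1\cap B_2\neq\emptyset$. If $V_1\not\subset V_2$, then $\diam V_2\leq2M\diam V_1$.
\end{lemma}

\begin{proof}
Let $r$ be the radius of $B_2$. The set $V_1$ has a point in $B_2$ and a point outside $2B_2$, so $\diam V_1\geq r$. On the other hand, $\diam V_2\leq2Mr$.
\end{proof}

\subsection{Selection by the product of diameters}

\begin{lemma}[Covering lemma]\label{lemma:covering}
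Let $M\geq2$ and $\lambda=9M^2$. For $i\in I$ let $V_i\subset\Omega$, and let $(V_i,B_i)$ and $(f(V_i),B_i')$ be $M$-egg-yolk pairs. Assume that the diameters of the sets $V_i$ and $f(V_i)$ are uniformly bounded. Then there is a countable set $J\subset I$ such that
\begin{enumerate}[\upshape(i)]
\item\label{cover:disjoint} each of the families $\{B_j\}_{j\in J}$ and $\{B_j'\}_{j\in J}$ is pairwise disjoint, and
\item\label{cover:cover} for every $i\in I$ there is $j\in J$ with $V_i\subset\lambda B_j$ and $f(V_i)\subset\lambda B_j'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d_i=\diam V_i$, $d_i'=\diam f(V_i)$, and $w=\sup_{i\in I}d_id_i'$. Call $i,j\in I$ \emph{adjacent} if $B_i\cap B_j\neq\emptyset$ or $B_i'\cap B_j'\neq\emptyset$. We select as in the usual proof of the $5B$-covering lemma \cite[Theorem 1.2]{Hei01}. For $k=0,1,2,\dots$ in turn, let $J_k$ be a maximal subset of
\[
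I_k=\{i\in I:2^{-k-1}w<d_id_i'\leq2^{-k}w\}
\]
such that no two distinct elements of $J_0\cup\dots\cup J_k$ are adjacent. Then $J=\bigcup_kJ_k$ satisfies \ref{cover:disjoint}, and in particular it is countable.

Let $i\in I$, say $i\in I_k$. By maximality, $i$ is adjacent to some $j\in J_0\cup\dots\cup J_k$, possibly to $j=i$. For this $j$ we have
\begin{equation}\label{eq:product}
d_id_i'\leq2d_jd_j'.
\end{equation}
We claim that
\begin{equation}\label{eq:both}
d_i\leq4Md_j\quad\text{and}\quad d_i'\leq4Md_j'.
\end{equation}
The domain and the image play symmetric roles, so we may assume that $B_i\cap B_j\neq\emptyset$. There are three cases.
\begin{itemize}
\item If $V_i\subset V_j$, then $d_i\leq d_j$ and $d_i'\leq d_j'$.
\item If $V_j\subset V_i$, then $d_j\leq d_i$ and $d_j'\leq d_i'$, so \eqref{eq:product} gives $d_i'\leq2d_j'$ and $d_i\leq2d_j$.
\item If neither set contains the other, Lemma \ref{lemma:yolk} gives both $d_i\leq2Md_j$ and $d_j\leq2Md_i$. The latter and \eqref{eq:product} give $d_i'\leq4Md_j'$.
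\end{itemize}
This proves \eqref{eq:both}.

Since $i$ and $j$ are adjacent and $f$ is injective, $V_i$ meets $V_j\subset MB_j$. By \eqref{eq:both}, its diameter is at most $8M^2$ times the radius of $B_j$. Hence $V_i\subset(M+8M^2)B_j\subset\lambda B_j$. In the same way $f(V_i)\subset\lambda B_j'$.
\end{proof}

\begin{remark}
Apart from the countability of $J$, the proof is valid for any bijection between metric spaces and any sets of positive diameter. It therefore gives \cite[Lemma 2.4]{Nta24a} in its original generality: take the set $D_j$ of that lemma to be the union of all $V_i$ with $V_i\subset\lambda B_j$ and $f(V_i)\subset\lambda B_j'$.
\end{remark}

\section{Proof of Theorem \ref{theorem:main}}\label{section:proof}

\subsection{Preliminaries}\label{section:prelim}
Curves are defined on compact intervals, and $|\gamma|$ denotes the trace of $\gamma$. The modulus $\md_n\Gamma$ of a curve family $\Gamma$ is the infimum of $\|\rho\|_n^n$ over all Borel functions $\rho\colon\R^n\to[0,\infty]$ such that $\int_\gamma\rho\,ds\geq1$ for each rectifiable $\gamma\in\Gamma$. We quote two classical theorems.

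\begin{theorem}[Loewner \cite{Loe59}; see {\cite[Lemma 7.38]{Vuo88}}]\label{theorem:loewner}
If $F_1,F_2\subset\R^n$ are disjoint continua with $\dist(F_1,F_2)\leq\min\{\diam F_1,\diam F_2\}$, then $\md_n\Gamma(F_1,F_2)\geq c(n)>0$.
\end{theorem}

\begin{theorem}[Gehring \cite{Geh62}; see {\cite[Theorem 34.1]{Vai71}}]\label{theorem:gehring}
If $H_f(x)\leq H_0<\infty$ for every $x\in\Omega$, then $f$ is $H_0^{n-1}$-quasiconformal.
\end{theorem}

The constant comes from the fact that $H_f$ is the ratio of the extreme singular values of $Df$ wherever $f$ is differentiable and $J_f>0$.

\subsection{The ring}\label{section:ring}
By Theorem \ref{theorem:gehring}, it suffices to bound $H_f(x_0)$ in terms of $n$ and $H$ at an arbitrary point $x_0\in\Omega$. After a translation we may assume that $f(x_0)=0$. Let $l$ and $L$ be the minimum and the maximum of $|f|$ on $\partial B(x_0,r)$, where $r>0$ is so small that $\br B(x_0,r)\subset\Omega$ and $\br B(0,L)\subset f(\Omega)$. We will show that
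\begin{equation}\label{eq:goal}
\log(L/l)\leq C(n,H).
\end{equation}
We may assume that $l<L$. For the rest of the paper we fix
\begin{gather*}
F_1=f^{-1}(\br B(0,l)),\qquad F_2=f^{-1}(\partial B(0,L)),\qquad\Gamma=\Gamma(F_1,F_2),\\
R=\{x\in\Omega:l<|f(x)|<L\},\qquad u=\log|f|\colon R\to\R.
\end{gather*}
Then $F_1$ and $F_2$ are disjoint continua, and $R$ is a bounded open set that meets neither of them.

For $0<t\leq L$ the open set $W_t=f^{-1}(B(0,t))$ has compact closure in $\Omega$, and $|f|=t$ on $\partial W_t$. If $l<t<L$, then $W_t$ contains $F_1$ and misses $F_2$, so every curve of $\Gamma$ meets $\partial W_t$. Thus
\begin{equation}\label{eq:onto}
u(|\gamma|\cap R)=(\log l,\log L)\quad\text{for every }\gamma\in\Gamma.
\end{equation}
Both $F_1$ and $F_2$ meet $\partial B(x_0,r)$. Also $x_0\in F_1\subset W_L$ and $\partial W_L\subset F_2$. Hence
\[
\dist(F_1,F_2)\leq r\leq\diam F_1\leq\diam W_L=\diam\partial W_L\leq\diam F_2,
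\]
and Theorem \ref{theorem:loewner} gives
\begin{equation}\label{eq:lower}
\md_n\Gamma\geq c(n).
\end{equation}

To obtain an upper bound, we say that a Borel function $\rho\colon\R^n\to[0,\infty]$ \emph{controls} a set $X\subset R$ if
\[
m_1\bigl(u(|\gamma|\cap X)\bigr)\leq\int_\gamma\rho\,ds\quad\text{for every rectifiable }\gamma\in\Gamma.
\]
No measurability of $X$ is required, since $m_1$ is an outer measure. We set
\[
\Phi(X)=\inf\{\|\rho\|_n:\rho\text{ controls }X\}.
\]
If $\rho_k$ controls $X_k$ for each $k$, then $\sum_k\rho_k$ controls every subset of $\bigcup_kX_k$. By Minkowski's inequality, $\Phi$ is therefore monotone and countably subadditive.

\subsection{Sets of bounded distortion}

\begin{lemma}\label{lemma:control}
Let $X\subset U\subset R$ with $U$ open, and suppose that $E_f<M/2$ on $X$ for some $M>2$. Then $X$ is controlled by a function $\rho$ that vanishes outside $U$ and satisfies
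\[
\|\rho\|_n^n\leq C(n,M)\int_{f(U)}\frac{dy}{|y|^n}.
\]
\end{lemma}

\begin{proof}
Let $\lambda=9M^2$. Each $x\in X$ lies in arbitrarily small open sets $V_x$ such that $E(V_x)$ and $E(f(V_x))$ are less than $M/2$. Halving the balls in the definition of eccentricity, we obtain $M$-egg-yolk pairs $(V_x,B_x)$ and $(f(V_x),B_x')$. Since $f$ is continuous and $U$ and $f(U)$ are open, we can take $V_x$ so small that
\[
2\lambda B_x\subset U\quad\text{and}\quad2\lambda B_x'\subset f(U).
\]
Apply Lemma \ref{lemma:covering} to these pairs. For $j\in J$ let $r_j$ be the radius of $B_j$, and write $B_j'=B(y_j,s_j)$.

Since $0\notin2\lambda B_j'$, we have $|y_j|/2\leq|y|\leq2|y_j|$ for $y\in\lambda B_j'$. The function $y\mapsto\log|y|$ therefore maps $\lambda B_j'$ onto an interval $T_j$ of length at most $a_j\coloneqq4\lambda s_j/|y_j|$, and
\begin{equation}\label{eq:aj}
a_j^n\leq C(n,M)\int_{B_j'}\frac{dy}{|y|^n}.
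\end{equation}
Define
\[
\rho=\sum_{j\in J}\frac{a_j}{\lambda r_j}\chi_{2\lambda B_j}.
\]
This function vanishes outside $U$. The bound for $\|\rho\|_n^n$ follows from Lemma \ref{lemma:bojarski}, which applies because the balls $B_j$ are disjoint, and from \eqref{eq:aj}, because the balls $B_j'$ are disjoint subsets of $f(U)$.

Let $\gamma\in\Gamma$ be rectifiable, and let $J_\gamma$ be the set of $j\in J$ for which $\gamma$ meets $\lambda B_j$. The endpoints of $\gamma$ lie outside $2\lambda B_j\subset R$, so $\int_\gamma\chi_{2\lambda B_j}\,ds\geq\lambda r_j$ for $j\in J_\gamma$. If $x\in|\gamma|\cap X$, then Lemma \ref{lemma:covering}\,\ref{cover:cover} provides $j\in J$ with $x\in\lambda B_j$ and $f(x)\in\lambda B_j'$. In particular, $j\in J_\gamma$ and $u(x)\in T_j$. Consequently,
\[
m_1\bigl(u(|\gamma|\cap X)\bigr)\leq\sum_{j\in J_\gamma}a_j\leq\int_\gamma\rho\,ds.\qedhere
\]
\end{proof}

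\begin{lemma}\label{lemma:null}
Let $X\subset R$ be a set on which $E_f$ is bounded. If $m_n(X)=0$ or $m_n(f(X))=0$, then $\Phi(X)=0$.
\end{lemma}

\begin{proof}
If $m_n(f(X))=0$, apply Lemma \ref{lemma:control} to open sets $U$ with $X\subset U\subset R$ and $m_n(f(U))$ arbitrarily small, and note that $|y|>l$ on $f(U)$.

Suppose that $m_n(X)=0$. Choose open sets $U_k$ with $X\subset U_k\subset R$ and $m_n(U_k)\to0$. By Lemma \ref{lemma:control}, $X$ is controlled by functions $\rho_k$ that vanish outside $U_k$ and satisfy $\|\rho_k\|_n\leq C_0$, with $C_0$ independent of $k$. In particular, $\Phi(X)<\infty$. Let $\rho\in L^n(\R^n)$ control $X$, and let $0<t<1$. Then $(1-t)\rho+t\rho_k$ also controls $X$. Integrating its $n$-th power separately over $\R^n\setminus U_k$ and $U_k$, we get
\[
\Phi(X)^n\leq(1-t)\|\rho\|_n^n+\bigl(\|\rho\chi_{U_k}\|_n+tC_0\bigr)^n.
\]
Let $k\to\infty$ and then take the infimum over $\rho$. This gives $\Phi(X)^n\leq(1-t)\Phi(X)^n+t^nC_0^n$, that is, $\Phi(X)^n\leq t^{n-1}C_0^n$. Now let $t\to0$.
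\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
The set $R\cap G$ is the union of the sets $\{x\in R\cap G:E_f(x)\leq k\}$, $k\in\mathbb N$, so $\Phi(R\cap G)=0$ by Lemma \ref{lemma:null} and subadditivity. Lemma \ref{lemma:control}, applied with $X=R\setminus(A\cup G)$, $U=R$, and $M=4H$, now gives
\[
\Phi(R\setminus A)^n\leq\Phi\bigl(R\setminus(A\cup G)\bigr)^n\leq C(n,H)\int_{l<|y|<L}\frac{dy}{|y|^n}\leq C(n,H)\log(L/l).
\]
Suppose that $\rho$ controls $R\setminus A$ and that $\gamma\in\Gamma\cap\mathcal F_\sigma(A)$ is rectifiable. By \eqref{eq:onto}, the set $u(|\gamma|\cap(R\setminus A))$ contains all but countably many points of $(\log l,\log L)$. Hence $\int_\gamma\rho\,ds\geq\log(L/l)$. Together with \eqref{eq:lower} and the assumption $A\in\CNED$, this yields
\[
c(n)\leq\md_n\Gamma=\md_n\bigl(\Gamma\cap\mathcal F_\sigma(A)\bigr)\leq\frac{\Phi(R\setminus A)^n}{(\log(L/l))^n}\leq\frac{C(n,H)}{(\log(L/l))^{n-1}}.
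\]
Since $n\geq2$, we obtain \eqref{eq:goal} for all sufficiently small $r$. Thus $H_f(x_0)\leq C(n,H)$ for every $x_0\in\Omega$, and the conclusion follows from Theorem \ref{theorem:gehring}.
\end{proof}

\begin{thebibliography}{Nta24b}

\bibitem[BKR07]{BKR07}
Z.~M. Balogh, P.~Koskela, and S.~Rogovin, \emph{Absolute continuity of quasiconformal mappings on curves}, Geom. Funct. Anal. \textbf{17} (2007), 645--664.

\bibitem[Boj88]{Boj88}
B.~Bojarski, \emph{Remarks on Sobolev imbedding inequalities}, Complex analysis, Joensuu 1987, Lecture Notes in Math., vol.~1351, Springer, Berlin, 1988, pp.~52--68.

\bibitem[Geh62]{Geh62}
F.~W. Gehring, \emph{Rings and quasiconformal mappings in space}, Trans. Amer. Math. Soc. \textbf{103} (1962), 353--393.

\bibitem[Hei01]{Hei01}
J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Universitext, Springer, New York, 2001.

\bibitem[HK95]{HK95}
J.~Heinonen and P.~Koskela, \emph{Definitions of quasiconformality}, Invent. Math. \textbf{120} (1995), 61--79.

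\bibitem[HK98]{HK98}
J.~Heinonen and P.~Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. \textbf{181} (1998), 1--61.

\bibitem[KK00]{KK00}
S.~Kallunki and P.~Koskela, \emph{Exceptional sets for the definition of quasiconformality}, Amer. J. Math. \textbf{122} (2000), 735--743.

\bibitem[Loe59]{Loe59}
C.~Loewner, \emph{On the conformal capacity in space}, J. Math. Mech. \textbf{8} (1959), 411--414.

\bibitem[Nta24a]{Nta24a}
D.~Ntalampekos, \emph{Metric definition of quasiconformality and exceptional sets}, Math. Ann. \textbf{389} (2024), 3231--3253; arXiv:2111.02918.

\bibitem[Nta24b]{Nta24b}
D.~Ntalampekos, \emph{CNED sets: countably negligible for extremal distances}, Selecta Math. (N.S.) \textbf{30} (2024).

\bibitem[Nta26]{Nta26}
D.~Ntalampekos, \emph{CNED sets and Sobolev removability}, preprint (2026), arXiv:2612.05424.

\bibitem[NR25]{NR25}
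D.~Ntalampekos and K.~Rajala, \emph{Exhaustions of circle domains}, Int. Math. Res. Not. IMRN (2025), no.~19, Paper No.~rnaf296.

\bibitem[NY26]{NY26}
D.~Ntalampekos and M.~Younsi, \emph{Conformal rigidity: progress and challenges}, preprint (2026), arXiv:2610.00560.

\bibitem[Raj25]{Raj25}
K.~Rajala, \emph{Rigid circle domains with non-removable boundaries}, Proc. Lond. Math. Soc. (3) \textbf{131} (2025), no.~3, Paper No.~e70081.

\bibitem[V\"ai71]{Vai71}
J.~V\"ais\"al\"a, \emph{Lectures on $n$-dimensional quasiconformal mappings}, Lecture Notes in Math., vol.~229, Springer, Berlin, 1971.

\bibitem[Vuo88]{Vuo88}
M.~Vuorinen, \emph{Conformal geometry and quasiregular mappings}, Lecture Notes in Math., vol.~1319, Springer, Berlin, 1988.

\end{thebibliography}

\end{document}
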